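# Energy distribution of acoustic waves in a one-dimensional layered system at arbitrary disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy stored in a water duct with $N$ randomly spaced air blocks is studied without assuming weak scattering, weak disorder or uniformly distributed phases. For an incident wave, an exact formula for the mean energy density is derived for every $N$ and every spacing distribution. Under a mild condition on that distribution, sharp asymptotics are proved for all moments of order $s>1/2$, both for an incident wave and for a piston source. Under an incident wave each moment has its own front. Beyond the front, the mean profile never has the Gaussian form predicted by weak-scattering theory. A bound on the collective phase behavior, valid for every arrangement, is also obtained.

## I. Introduction

Multiple scattering localizes waves in one-dimensional random media, and the field in a typical long sample decays exponentially. Rare samples, however, are resonant and accumulate a large amount of energy [2]. The energy distribution inside the medium therefore cannot be read off from the localization length.

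Luan and Ye [1] examined a water duct containing air blocks, which are very strong scatterers. They solved the periodic case analytically and the random case numerically. In individual random samples they found large stored energies, profiles that are not exponential, and phases that are constant by domains. They also found no linear relation between the Lyapunov exponent and its variance, contrary to single parameter scaling.

The analytical theory of the interior profile goes back to Gazaryan [3] and to Kohler and Papanicolaou [4], who obtained a mean intensity that drops near the middle of a long sample. Higher moments are reviewed by Klyatskin and Saichev [5]. Later work includes a maximum-entropy theory with experiments [6] and a position-dependent diffusion coefficient [7,8]. These treatments rest on weak scattering, where phases are uniform and a single length governs the statistics.

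Outside that limit, much is known about transmission. Uniform phases can be handled exactly with Legendre functions [9], and general phases with transfer operators [10–12]. The energy at an interior point is harder, because it couples the two halves of the sample through a resonant denominator. We know of no earlier determination of its moments at fixed scattering strength and for a general phase distribution.

In this paper we determine them. Theorem 1 gives the mean energy density exactly at finite $N$. Theorems 2 and 3 give the moments of order $s>1/2$, prefactors included. They apply to the model of Ref. [1] at any contrast and any nonzero randomness, at the frequencies specified below. The main step is an identity that replaces the resonant denominator by a contour integral over standing waves.

Section II introduces the model and derives the formulas. Section III gives the asymptotic results and discusses them. Section IV concludes.

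## II. Model and method

### A. System setup

The duct contains $N$ air blocks of thickness $a$. The water blocks are numbered $0,\dots,N$. Block $0$ starts at the source and block $N$ is semi-infinite. The thicknesses $b_0,\dots,b_{N-1}$ are independent and identically distributed. The frequency is fixed and there is no absorption.

In water we write $p=W^++W^-$ and $\rho_wc_wu=W^+-W^-$, where $W^\pm\propto e^{\pm ikx}$. No wave arrives from the right, so $W_N^-=0$. The source imposes
$$W^+-\zeta_0W^-=S$$
at the left end. The choice $\zeta_0=0$ is an *incident wave*, and $\zeta_0=1$ is the *piston* of Ref. [1]. The normalized energy density in water block $j$ is
$$I_j=\frac{|W_j^+|^2+|W_j^-|^2}{|S|^2}.$$

Let $\kappa$ be the air–water impedance ratio and $k_g$ the wave number in air. An air block is described by [1]
$$\alpha=\cos k_ga-\tfrac i2(\kappa+\kappa^{-1})\sin k_ga,\qquad \beta=\tfrac i2(\kappa-\kappa^{-1})\sin k_ga,$$
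with $|\alpha|^2-|\beta|^2=1$. The asymptotic results use the following condition.

**(H)** We have $\beta\ne0$. The spacing has a compactly supported density of bounded variation, which is bounded below near some $b_*$ with $|\mathrm{Re}(\alpha e^{-ikb_*})|<1$.

The last inequality says that the frequency lies in a pass band of the periodic array with spacing $b_*$. In Ref. [1] the spacing is uniform on $\langle b\rangle[1-\Delta,1+\Delta]$. If $\beta\neq0$, then (H) holds inside every pass band for every $\Delta>0$. It holds at every frequency once $k\langle b\rangle\Delta\ge\pi/2$.

Throughout, $m=N-j$, and $\langle\cdot\rangle$ is the ensemble average. The constants $C$ and $\theta<1$ do not depend on $j$ or $N$ and may change from line to line.

### B. Wave propagation and state vector

An air block maps $(W^+,W^-)$ to $(\bar\alpha W^+-\beta W^-,\ \beta W^++\alpha W^-)$. The ratio $\zeta=W^+/W^-$ therefore passes from the left end of water block $j$ to that of block $j+1$ by
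$$g_j(\zeta)=f(e^{i\varphi_j}\zeta),\qquad f(\zeta)=\frac{\bar\alpha\zeta-\beta}{\beta\zeta+\alpha},\qquad \varphi_j=2kb_j .$$
In this step $|W^-|^2$ is divided by $|g_j'(\zeta)|$. The maps $g_j$ are automorphisms of the unit disc, and points of the unit circle represent standing waves.

Let $\mu$ be normalized arc length on the circle, and put
$$\Pi(\zeta,\xi)=\frac{1-|\zeta|^2}{|1-\bar\zeta\xi|^2},\qquad Q(\zeta)=\frac{1+|\zeta|^2}{1-|\zeta|^2}.$$
Any automorphism $F$ satisfies $|F'|=\Pi(F^{-1}(0),\cdot)$ and $|F^{-1}(0)|=|F(0)|$. A change of variable gives
$$\int|F'|^z\,\psi\circ F\,d\mu=\int\Pi(F(0),\cdot)^{1-z}\,\psi\,d\mu .\tag{1}$$
Taking $\psi=1$ and using Laplace's integral for the Legendre function,
$$\int\Pi(\zeta,\cdot)^zd\mu=\int\Pi(\zeta,\cdot)^{1-z}d\mu=P_{z-1}(Q(\zeta)).\tag{2}$$

We split the duct at water block $j$:
$$X=g_{j-1}\circ\dots\circ g_0,\qquad Y=g_{N-1}\circ\dots\circ g_j,\qquad G=Y\circ X .$$
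We also set $\zeta_L=X(\zeta_0)$ and $\zeta_R=Y^{-1}(0)$.

The Wronskian of the field with the solution starting from $(\zeta_0,1)$ is constant. This gives $|W_N^+|^2=|G'(\zeta_0)|\,|S|^2$. In particular the transmission rate is $T_N=|G'(0)|$.

In block $j$ the field has ratio $Y^{-1}(\infty)=1/\bar\zeta_R$. Conservation of the flux $|W^+|^2-|W^-|^2$ then yields
$$I_j=|G'(\zeta_0)|\,Q(\zeta_R)=|X'(\zeta_0)|\,\frac{1+|\zeta_R|^2}{|1-\bar\zeta_R\zeta_L|^2}.\tag{3}$$

### C. Transfer operator and Lyapunov exponent

On continuous functions on the circle define
$$(L_z\psi)(\xi)=\big\langle|g_0'(\xi)|^z\,\psi(g_0(\xi))\big\rangle .$$
Then $L_z^j\psi=\langle|X'|^z\,\psi\circ X\rangle$. Under (H), $e^{i\varphi_j}$ has a density $w$ of bounded variation with respect to $\mu$.

The next lemma is of a standard type [10], and the symmetry in (iii) is known [12]. We include a proof adapted to (H).

**Lemma 1.** *Assume (H), and let $z=x+iu$ with $x$ in a compact interval.*

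*(i) For small $|u|$ there are analytic $\lambda(z)$, functions $h_z$ and measures $\pi_z$, normalized by $\pi_z(\mathbf 1)=\pi_z(h_z)=1$, such that*
$$\|L_z^n-\lambda(z)^nh_z\otimes\pi_z\|\le C|\theta\lambda(z)|^n .$$
*For real $z$ they are strictly positive.*

*(ii) For every $u_0>0$ there are $C$ and $\theta$ such that $\|L_z^n\|\le C(\theta\lambda(x))^n$ whenever $|u|\ge u_0$.*

*(iii) The function $\ell=\ln\lambda$ satisfies $\ell(0)=0$, $\ell(z)=\ell(1-z)$, and $\ell''>0$ on the real line.*

*Proof.* Write $L_z=\mathcal WU_z$, where $U_z\psi=|f'|^z\psi\circ f$ and $\mathcal W$ is convolution with $w$. Since $\mathcal W$ maps bounded functions to Lipschitz functions, $L_z$ is compact. It is also entire in $z$.

(i) The map with spacing $b_*$ is elliptic, so it is conjugate to a rotation. In the conjugated angle, one step has a density bounded below on an arc of fixed length centered at the rotated point. After enough steps these arcs cover the circle. Hence some power of $L_x$ has a kernel bounded below by a positive constant. The Krein–Rutman theorem and analytic perturbation theory give (i).

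(ii) Suppose that $u\ne0$ and $L_z\psi=\lambda'\psi$, with $\psi\not\equiv0$ and $|\lambda'|\ge\lambda(x)$. Then $L_x|\psi|\ge\lambda(x)|\psi|$. Integration against $\pi_x$ forces equality, so $|\psi|\propto h_x$. For $\chi=\psi/|\psi|$, equality in the triangle inequality gives
$$|f'(\eta)|^{iu}\chi(f(\eta))=\text{const}\cdot\chi(\xi)$$
for all $\xi$ and all $\eta$ near $e^{2ikb_*}\xi$. Neighboring points $\xi$ share such points $\eta$, so $\chi$ is constant. Then $|f'|$ is constant on an arc, which contradicts $\beta\ne0$.

Thus the spectral radius of $L_z$ is less than $\lambda(x)$, and (ii) follows on compact sets of $z$. For large $|u|$, note that $\mathcal WU_z\mathcal W$ has the kernel
$$\int w(\eta/\xi)\,|f'(\eta)|^x\,w(\xi'/f(\eta))\,e^{iu\ln|f'(\eta)|}\,d\mu(\eta).$$
The amplitudes form a compact subset of $L^1$, and $\ln|f'|$ has only two critical points. By the Riemann–Lebesgue lemma the kernel tends to zero uniformly. Hence $\|L_z^2\|\to0$, which completes (ii).

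(iii) We have $L_0\mathbf 1=\mathbf 1$, and Eq. (2) gives $\mu(L_z^n\mathbf 1)=\mu(L_{1-z}^n\mathbf 1)$. This proves the first two claims. Differentiate $L_xh_x/(\lambda(x)h_x)=1$ twice and integrate against $h_x\pi_x$. With $\chi=\partial_x\ln h_x$, this shows that $\ell''(x)$ is the mean square of
$$\ln|f'(\eta)|+\chi(f(\eta))-\chi(\xi)-\ell'(x)$$
for the positive weight $w(\eta/\xi)|f'(\eta)|^xh_x(f(\eta))\,d\mu(\eta)\,d\pi_x(\xi)/\lambda(x)$. If it vanished, the argument in (ii) would again make $|f'|$ constant on an arc. ∎

It follows that $\ell$ decreases strictly on $(-\infty,\frac12]$ and that $\ell(1)=0$. Also $h_0=\mathbf 1$ and $\pi_1=\mu$.

For $\xi$ distributed according to $\mu$, the variable $\ln|G'(\xi)|-\ln T_N$ has conditional mean zero and uniformly bounded variance. Differentiating $\mu(L_z^N\mathbf 1)$ at $z=0$ therefore identifies the Lyapunov exponent and its variance. With $\gamma_N=-\ln T_N/(2N)$,
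$$\gamma=\lim\langle\gamma_N\rangle=-\tfrac12\ell'(0)>0,\qquad \sigma^2=\lim N\,\mathrm{var}\,\gamma_N=\tfrac14\ell''(0)>0 .$$
By Jensen's inequality, for real $x$,
$$\langle T_n^x\rangle\le\mu(L_x^n\mathbf 1)\le C\lambda(x)^n .\tag{4}$$

### D. Mean energy density

**Theorem 1.** *For an incident wave, any spacing distribution, any $0\le j\le N$ and any $0<x<1$,*
$$\langle I_j\rangle=\frac1{2\pi i}\int_{\mathrm{Re}\,z=x}K(z)\,\mu\!\left(L_z^{\,j}L_{1+z}^{\,N-j}\mathbf 1\right)dz,\qquad K(z)=\frac{2\pi^2z\cos\pi z}{\sin^2\pi z}.\tag{5}$$

*Proof.* We first show that for $|\zeta|<1$ and every trigonometric polynomial $\psi$ of degree at most one,
$$\frac1{2\pi i}\int K(z)\left[\int\Pi(\zeta,\cdot)^{1-z}\psi\,d\mu\right]dz=(1-|\zeta|^2)\int\psi\,d\mu .\tag{6}$$
The kernel $K$ is analytic in the strip and decays exponentially, so we may take $x=\frac12$. There
$$K(\tfrac12+iu)=2\pi^2\left(u-\tfrac i2\right)\frac{\sinh\pi u}{\cosh^2\pi u}.$$
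For $\psi=1$, Eq. (2) reduces Eq. (6) to the classical Mehler–Fock formula (see Ref. [9])
$$2\pi\int_0^\infty\frac{u\sinh\pi u}{\cosh^2\pi u}\,P_{-1/2+iu}(Q)\,du=\frac2{1+Q},\qquad Q\ge1 .$$

For $\psi=\xi^{\pm1}$, rotate so that $\zeta=r\ge0$. The binomial series gives
$$\int\Pi(r,\xi)^z\xi^{\pm1}d\mu=z\,e(z),\qquad e(z)=r(1-r^2)^z\,{}_2F_1(z,z+1;2;r^2).$$
Euler's transformation gives $e(1-z)=e(z)$. The integrand $K(z)(1-z)e(z)$ in Eq. (6) is then odd under $z\mapsto1-z$, and its integral vanishes. This proves Eq. (6).

Now choose $\zeta=G(0)$ and $\psi=1/\Pi(Y(0),\cdot)$, which has degree one. Its mean is $Q(\zeta_R)$, so by Eq. (3) the right side of Eq. (6) equals $I_j$. Moreover $\psi=1/|(Y^{-1})'|$, so $\psi\circ G=|Y'\circ X|$. Equation (1) now gives, for each individual sample,
$$I_j=\frac1{2\pi i}\int K(z)\int|X'|^z\,|Y'\circ X|^{1+z}\,d\mu\,dz .$$
Averaging over the independent maps $X$ and $Y$ gives Eq. (5). ∎

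### E. Higher moments

Fix $s>\frac12$ and put $q=2s-1$ and $c_\nu=\Gamma(2\nu-1)/\Gamma(\nu)^2$. With $B$ the beta function, define
$$K_s(z)=\frac{2^sc_s\,B(z,q-z)}{c_{s-z}\,c_{1+z}},\qquad Z(z)=\mu\!\left(L_{1-s+z}^{\,j}L_{1+z}^{\,m}\mathbf 1\right),$$
$$\Psi(z)=j\,\ell(1-s+z)+m\,\ell(1+z).$$
The kernel $K_s$ decays exponentially on vertical lines and has a simple pole at $0$ with residue $2^s$. The reflection formula gives $K_1=K$. Equation (5) extends to all these moments with an exponentially small error.

**Lemma 2.** *Assume (H), let $m\ge2$, and fix $x_1<q/2$. For an incident wave and $0<x\le x_1$,*
$$\langle I_j^s\rangle=\frac1{2\pi i}\int_{\mathrm{Re}\,z=x}K_sZ\,dz+O\!\left((1+|\ln x|)(\theta^j+\theta^m)\,e^{\Psi(x)}\right).\tag{7}$$
*For the piston,*
$$\langle I_j^s\rangle=\frac{2^sc_s}{c_{2s}}\left(L_s^{\,j}L_{2s}^{\,m}\mathbf 1\right)(1)+O\!\left(\theta^m\lambda(s)^j\lambda(2s)^m\right).\tag{8}$$

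*Proof. Step 1: an approximate identity.* For $0\le r<1$ put $T=1-r^2$ and
$$\omega_\nu(\eta)=T^{\nu-1}\Pi(r,\eta)^\nu=T^{2\nu-1}|1-r\eta|^{-2\nu}.$$
Let $\mathrm{Re}\,\nu$ range over a compact subset of $(\frac12,\infty)$. For sufficiently small $\delta\in(0,\frac12]$,
$$\int|\omega_\nu|\,d\mu\le C,\qquad \int\omega_\nu\,d\mu=c_\nu+O(|\nu|T^\delta),\qquad\int_{|\eta-1|>\sqrt T}|\omega_\nu|\,d\mu\le CT^\delta .\tag{9}$$

Indeed, Eq. (2) gives $\int\omega_\nu\,d\mu=\int|1-r\eta|^{2\nu-2}d\mu$. This integral is bounded, equals $c_\nu$ at $r=1$, and has $r$-derivative $O(|\nu|(1-r)^{\delta-1})$. That proves the first two estimates. The third follows from $|1-r\eta|\ge|1-\eta|/2$.

Let $V(\xi,t)$ be the oscillation of $w$ within distance $t$ of $\xi$. Bounded variation gives $\int V(\xi,t)\,d\mu(\xi)\le Ct$.

*Step 2: the average over $\varphi_j$.* Write $\zeta_R=e^{-i\varphi_j}\tilde\zeta_R$, where $\tilde\zeta_R$ does not depend on $\varphi_j$. Let $\xi_*$ be the phase factor of $\tilde\zeta_R\bar\zeta_L$, chosen arbitrarily if this product is zero. Put
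$$T_L=1-|\zeta_L|^2,\qquad T_R=1-|\zeta_R|^2,\qquad\tau=T_L+T_R,\qquad E=\tau^\delta+V(\xi_*,2\sqrt\tau).$$
The quantity $1-|\zeta_L\zeta_R|^2=\tau-T_LT_R$ is at least $\tau/2$ and equals $\tau(1+O(\tau))$. Equations (3) and (9) therefore give, for either source,
$$\langle I_j^s\rangle_{\varphi_j}=|X'(\zeta_0)|^s\,\tau^{-q}\,\big[2^sc_s\,w(\xi_*)+O(E)\big].\tag{10}$$

For an incident wave $|X'(0)|=T_L$. By Eq. (1), $Z(z)$ is the ensemble average of
$$\int\Pi(\zeta_L,\cdot)^{s-z}\,\Pi(\zeta_R,\cdot)^{1+z}\,d\mu .$$
Averaging this over $\varphi_j$ alone and using Eq. (9) twice gives
$$\iint\Pi(|\zeta_L|,\eta_1)^{s-z}\,\Pi(|\zeta_R|,\eta_2)^{1+z}\,w(\xi_*\eta_2/\eta_1)\,d\mu\,d\mu$$
$$=T_L^{1-s+z}\,T_R^{-z}\,\big[c_{s-z}c_{1+z}\,w(\xi_*)+O((1+|z|)^2E)\big].\tag{11}$$
Multiply by $K_s$ and use the Mellin–Barnes formula
$$\frac1{2\pi i}\int B(z,q-z)\,(T_L/T_R)^z\,dz=(T_L/\tau)^q .$$
The main term of Eq. (11) then reproduces that of Eq. (10) exactly. Since $T_L^s\tau^{-q}\le T_L^{1-s+x}T_R^{-x}$, the error in Eq. (7) is at most
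$$C(1+|\ln x|)\,\big\langle T_L^{1-s+x}\,T_R^{-x}\,E\big\rangle .\tag{12}$$

*Step 3: the average over $\varphi_{j+1}$.* We have $\tilde\zeta_R=f^{-1}(e^{-i\varphi_{j+1}}\zeta')$, where $\zeta'$ depends only on later spacings. The ratio of $T_R$ to $T'=1-|\zeta'|^2$ is bounded above and below by positive constants.

If $T'$ is below a fixed threshold, the map $\varphi_{j+1}\mapsto\arg\tilde\zeta_R$ is a circle diffeomorphism with derivative bounded away from zero. Then $\xi_*$ has a bounded conditional density. If $T'$ is above the threshold, we simply use $E\le C$. In both cases
$$\langle E\rangle_{\varphi_{j+1}}\le C(T_L^\delta+T'^{\,\delta}).$$
By independence and Eq. (4), the average in Eq. (12) is at most
$$C\big[\lambda(1-s+x+\delta)^j\,\lambda(-x)^m+\lambda(1-s+x)^j\,\lambda(\delta-x)^m\big].$$
Choose $\delta$ so that $1-s+x_1+\delta\le\frac12$. Because $\lambda$ decreases strictly up to $\frac12$ and $\lambda(-x)=\lambda(1+x)$, Eq. (7) follows.

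*Step 4: the piston.* Here $T_L=0$, and Eq. (9) gives
$$\big\langle|X'(1)|^s\,|Y'(\zeta_L)|^{2s}\big\rangle_{\varphi_j}=|X'(1)|^s\,T_R^{-q}\,\big[c_{2s}\,w(\xi_*)+O(E)\big].$$
The full average of the left side is $(L_s^jL_{2s}^m\mathbf 1)(1)$. Compare with Eq. (10) and repeat Step 3. The error is $O(\lambda(s)^j\lambda(\delta-q)^m)$, and $\lambda(\delta-q)<\lambda(-q)=\lambda(2s)$. This proves Eq. (8). ∎

### F. Evaluation of the contour integral

Define
$$A_s(z)=zK_s(z)\,\mu(h_{1-s+z})\,\pi_{1-s+z}(h_{1+z}),$$
which is positive on $[0,q/2)$. Near the real axis, Lemma 1 shows that
$$\tilde A(z):=zK_s(z)\,Z(z)\,e^{-\Psi(z)}=A_s(z)+O(\theta^j+\theta^m)$$
is analytic and uniformly bounded. The following estimate is of Bahadur–Rao type [13], with the saddle point allowed to meet the pole.

**Lemma 3.** *Assume (H). Uniformly in $0\le j\le N$ and $0\le x_0\le x_1<q/2$, as $N\to\infty$,*
$$\frac1{2\pi i}\int_{\mathrm{Re}\,z=x_0+1/N}K_sZ\,dz=e^{\Psi(x_0)}\left[\tilde A(x_0)\,J+O\!\left(\frac{N^{-1/2}}{1+x_0\sqrt N}\right)\right],$$
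*where, with $\Phi$ the standard normal distribution function,*
$$J=\exp\!\big[\tfrac12x_0^2\Psi''(x_0)-x_0\Psi'(x_0)\big]\;\Phi\!\left(\frac{\Psi'(x_0)-x_0\Psi''(x_0)}{\sqrt{\Psi''(x_0)}}\right).$$

*Proof.* Write $z=x_0+d$ with $d=1/N+iu$, and fix a small $u_0>0$. By Lemma 1(ii), the region $|u|\ge u_0$ contributes $O(\theta^Ne^{\Psi(x_0)})$.

The first three derivatives of $\Psi$ are $O(N)$, and $\Psi''(x_0)\ge N/C$. For $|u|\le u_0$, Taylor's formula gives
$$\Big|\tilde A(z)e^{\Psi(z)-\Psi(x_0)}-\tilde A(x_0)e^{d\Psi'(x_0)+d^2\Psi''(x_0)/2}\Big|\le C(|d|+N|d|^3)\,e^{-Nu^2/C}.$$
Divide by $|z|\ge\max(x_0,|d|)$ and integrate over $u$. This gives the stated error.

Extending the Gaussian term to the whole line costs an exponentially small amount. It integrates to $\tilde A(x_0)J$, because
$$\frac1{2\pi i}\int e^{tz+\varsigma z^2/2}\,\frac{dz}z=\Phi(t/\sqrt\varsigma)$$
for real $t$ and $\varsigma>0$, on any vertical line with $\mathrm{Re}\,z>0$. ∎

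## III. Results and discussion

### A. Incident wave

**Theorem 2.** *Assume (H), fix $s>\frac12$ and $\epsilon>0$, and put*
$$y_s=\frac{2\gamma}{2\gamma+\ell'(s)}.$$

*(a) Uniformly for $\epsilon N\le j\le(1-\epsilon)N$,*
$$\langle I_j^s\rangle=A_s(0)\,\lambda(s)^j\left[\Phi\!\left(\frac{2\gamma m-\ell'(s)j}{\sqrt{\ell''(s)j+4\sigma^2m}}\right)+O(N^{-1/2})\right].\tag{13}$$

*(b) For $y_sN\le j\le(1-\epsilon)N$, let $z_*\in[0,q/2)$ be the zero of $\Psi'$, and let $v=z_*\sqrt{\Psi''(z_*)}$. Uniformly in this range,*
$$\langle I_j^s\rangle=A_s(z_*)\,e^{\Psi(z_*)}\,e^{v^2/2}\,\Phi(-v)\,\big[1+O(N^{-1/2})\big].\tag{14}$$

*(c) For the mean, uniformly in all $0\le j\le N$,*
$$\langle I_j\rangle=2\pi_0(h_1)\;\Phi\!\left(\frac{\gamma(N-2j)}{\sigma\sqrt N}\right)+O(N^{-1/2}+\theta^j).\tag{15}$$

*Proof.* For (a), combine Eq. (7) with Lemma 3 at $x_0=0$. The symmetry of $\ell$ gives
$$e^{\Psi(0)}=\lambda(s)^j,\qquad\Psi'(0)=2\gamma m-\ell'(s)j,\qquad\Psi''(0)=\ell''(s)j+4\sigma^2m .$$

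For (b), we have $\Psi'(0)\le0$ and $\Psi'(q/2)=m\,\ell'(1+q/2)\ge N/C$. So $z_*$ exists, is unique, and stays away from $q/2$. Apply Eq. (7) and Lemma 3 at $x_0=z_*$. Then $J=e^{v^2/2}\Phi(-v)\ge1/[C(1+v)]$, so the error is a relative one.

For (c), use the exact Eq. (5) in place of Eq. (7). Here $\tilde A(0)=2\pi_0(h_1)+O(\theta^j+\theta^m)$. The term $\theta^m$ can be dropped, since either $m\ge N/4$ or the factor $\Phi$ is exponentially small. ∎

Parts (a) and (b) together give the moment with relative error $O(N^{-1/2})$ throughout the bulk of the duct.

Each moment follows $\lambda(s)^j$ up to its own front at $j=y_sN$. For $s=1$ this is a plateau ending at the midpoint. For $s>1$ the moment grows exponentially into the duct, and its front lies nearer the source.

At $j=N$, Eq. (5) on $\mathrm{Re}\,z=\frac12$ and Laplace's method give
$$\langle T_N\rangle\sim\sqrt2\,\pi^{5/2}\,\mu(h_{1/2})\,[N\ell''(\tfrac12)]^{-3/2}\,\lambda(\tfrac12)^N .\tag{16}$$
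This recovers the known $N^{-3/2}$ law [9,11].

### B. Comparison with single parameter scaling

Weak-scattering theory corresponds to $h_z=\mathbf 1$ and $\ell(z)=2\gamma z(z-1)$, so that $\sigma^2=\gamma$. With this substitution Eq. (5) becomes the formula of Refs. [3,4]. At finite scattering strength the profile differs from it in two ways.

First, the width of the front in Eq. (15) is proportional to $\sigma\sqrt N/\gamma$. The mean profile therefore measures the variance of the Lyapunov exponent.

As an explicit example, take the model of Ref. [1] with $k\langle b\rangle\Delta$ a positive multiple of $\pi/2$. Then $w=1$, $h_z=\mathbf 1$ and $\lambda(z)=P_{z-1}(Q_1)$, where $Q_1=|\alpha|^2+|\beta|^2$. Equation (5) reads
$$\langle I_j\rangle=\frac1{2\pi i}\int K(z)\,P_{z-1}(Q_1)^j\,P_z(Q_1)^{N-j}\,dz .$$
With $R=|\beta/\alpha|^2$, the Fourier series of $\ln|f'|$ gives
$$\gamma=\frac12\sum_{n\ge1}\frac{R^n}n,\qquad\sigma^2=\frac12\sum_{n\ge1}\frac{R^n}{n^2}.$$
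The front is narrower than the single parameter prediction by the factor $\sigma/\sqrt\gamma<1$. This factor tends to zero for strong scatterers.

Second, the decay beyond the front is different. For $j/N\to y\in(\frac12,1)$, Eq. (14) gives
$$\frac1N\ln\langle I_j\rangle\to\Lambda(y)=\min_z\big[y\,\ell(z)+(1-y)\,\ell(1+z)\big]<0 .$$
It also gives $\langle I_{j+1}\rangle/\langle I_j\rangle\to\lambda(z_*)/\lambda(1+z_*)<1$. Hence the local diffusion coefficient $D_j=\langle T_N\rangle/(\langle I_j\rangle-\langle I_{j+1}\rangle)$ satisfies
$$\frac1N\ln D_j\to\ell(\tfrac12)-\Lambda(y).\tag{17}$$
For the quadratic $\ell$ one finds $\Lambda=-2\gamma(y-\frac12)^2$, and Eq. (17) becomes the law $-2\gamma y(1-y)$ of Ref. [7]. That form is never exact here, even with a fitted localization length.

**Corollary.** *Under (H), there is no constant $A$ for which $\Lambda(y)=-A(y-\frac12)^2$ on a subinterval of $(\frac12,1)$.*

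*Proof.* Suppose there is. Then $A>0$. At the minimizer, $\Lambda'(y)=\ell(z)-\ell(1+z)$. Eliminating $y$ between this equation and the one for $\Lambda$ gives
$$[\ell(1+z)-\ell(z)]^2=2A\,[\ell(1+z)+\ell(z)].$$
The minimizer increases strictly with $y$, so this holds on an interval of $z$. By analyticity it holds for all real $z$. The left side is bounded, because $|\ell'|\le\max|\ln|f'||$ on the circle. The right side tends to infinity with $z$, a contradiction. ∎

### C. Piston source

**Theorem 3.** *Assume (H). For the piston, $s>\frac12$ and $m\ge2$,*
$$\langle I_j^s\rangle=\frac{2^sc_s}{c_{2s}}\,h_s(1)\,\pi_s(h_{2s})\;\lambda(s)^j\,\lambda(2s)^{N-j}\,\big[1+O(\theta^j+\theta^m)\big].\tag{18}$$
*For either source, $0<s<\frac12$ and $m\ge1$,*
$$C^{-1}\lambda(s)^j\le\langle I_j^s\rangle\le C\lambda(s)^j .\tag{19}$$

*Proof.* Equation (18) follows from Eq. (8) and Lemma 1.

For $s<\frac12$, the function $|1-\zeta\eta|^{-2s}$ is integrable in $\eta$, uniformly in $|\zeta|\le1$. The $\varphi_j$-average of the $s$-th power of the last factor in Eq. (3) therefore lies between two positive constants.

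It remains to see that $\langle|X'(\zeta_0)|^s\rangle$ is comparable to $\lambda(s)^j$. For $\zeta_0=1$ this is Lemma 1. For $\zeta_0=0$, the same integrability shows that $|X'(0)|^s$ is comparable to $\int|X'|^sd\mu$, and Lemma 1 applies again. ∎

This quantifies the large stored energy seen in Ref. [1]. Moments of order below $\frac12$ decay with depth, uniformly in the length of the duct. Moments of order above $\frac12$ grow exponentially with the number of blocks *behind* the point of observation. In particular,
$$\langle I_j\rangle\sim h_1(1)\,\mu(h_2)\,\lambda(2)^{N-j}\qquad(j,m\to\infty).$$

The rate $\lambda(2)=\lambda(-1)>1$ is that of the mean Landauer resistance. It is the leading eigenvalue of a $3\times3$ matrix, because $L_{-1}$ preserves trigonometric polynomials of degree at most one. For $w=1$ it equals $Q_1$.

The mean radiated flux, $\langle|G'(1)|\rangle=(L_1^N\mathbf 1)(1)$, tends to the positive constant $h_1(1)$. In a typical sample the flux is $e^{-2\gamma N+O(\sqrt N)}$.

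If the first distance $b_0$ is fixed instead of random, the only change in Eq. (18) for $j\ge1$ is that $h_s(1)$ becomes $|g_0'(1)|^sh_s(g_0(1))/\lambda(s)$.

### D. Collective behavior

The same description gives an elementary bound on the phase ordering observed in Ref. [1]. Let $T_j$ be the transmission rate of the first $j$ air blocks.

**Proposition.** *For every arrangement and either source, the pressure is a constant multiple of $p_1+ip_2$, where $p_1$ and $p_2$ are real solutions. They can be chosen so that, in every water block $j$, the amplitude of $p_2$ is at most $4T_N/T_j$ times that of $p_1$.*

*Proof.* Let $|G'|$ attain its maximum over the circle at $\xi_1$. Its minimum is then at $\xi_2=-\xi_1$, and $G(\xi_2)=-G(\xi_1)$. Let $p_i$ be a real solution with initial ratio $\xi_i$ and unit amplitude in block $N$. The two are in quadrature there, so $p_1+ip_2$ is outgoing for a suitable sign of $p_2$.

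In block $j$ the squared amplitude of $p_i$ is $|G'(\xi_i)|/|X'(\xi_i)|$. For any automorphism $F$, the values of $|F'|$ on the circle fill an interval $[M_F^{-1},M_F]$ with $1\le M_F|F'(0)|\le4$. The ratio of the amplitudes is therefore at most $M_X/M_G\le4T_N/T_j$. ∎

Under (H), $\ln(T_N/T_j)=-2\gamma m+O(\sqrt N)$ in probability. Away from the far end, the phase of the pressure is thus constant modulo $\pi$, except in exponentially narrow windows around the nodes of $p_1$.

The standing-wave character persists in the rare samples that dominate the mean energy. The ratio of flux to energy, $1/Q(\zeta_R)$, vanishes exactly for a standing wave. By Eq. (3), its energy-weighted average is $\langle|G'(\zeta_0)|\rangle/\langle I_j\rangle$.

- For the piston, this average is of order $\lambda(2)^{-m}$.
- For an incident wave and $j/N\to y\in(0,1)$, it is $\exp\{-N[\Lambda(y)-\ell(\frac12)]+o(N)\}$, where we set $\Lambda=0$ for $y\le\frac12$.

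Both are exponentially small, the second because $\Lambda(y)\ge y\,\ell(\frac12)>\ell(\frac12)$.

## IV. Concluding remarks

We have obtained the statistics of the energy density in a random layered duct at arbitrary scattering strength. The mean under an incident wave is given exactly by Eq. (5). The moments of order $s>\frac12$ are given, with prefactors, by Eqs. (13), (14) and (18). Their exponential rates are all fixed by the single function $\ell(z)$. The weak-scattering theory amounts to replacing this function by a parabola, and the resulting Gaussian tail of the mean profile is never exact under (H).

Some cases remain open. We have not treated the borderline moment $s=\frac12$. For an incident wave, the relative-error estimates exclude the $o(N)$ blocks at either end, apart from Eqs. (15) and (16). Condition (H) excludes discrete spacing distributions, and frequencies that lie in a gap for every admissible spacing. Equation (5) remains valid in all these regions and for all these distributions.

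## References

1. P.-G. Luan and Z. Ye, *Acoustic wave propagation in an one-dimensional layered system*, arXiv:cond-mat/0010076.
2. M. Ya. Azbel, Phys. Rev. B **28**, 4106 (1983).
3. Yu. L. Gazaryan, Sov. Phys. JETP **29**, 996 (1969).
4. W. Kohler and G. C. Papanicolaou, J. Math. Phys. **14**, 1733 (1973).
5. V. I. Klyatskin and A. I. Saichev, Usp. Fiz. Nauk **162**(3), 161 (1992).
6. P. A. Mello, Z. Shi and A. Z. Genack, Physica E **82**, 261 (2016); X. Cheng *et al.*, arXiv:1611.07598.
7. C.-S. Tian, S.-K. Cheung and Z.-Q. Zhang, *Local diffusion theory of localized waves in open media*, arXiv:1005.0951.
8. P. Neupane and A. G. Yamilov, *On applicability of inhomogeneous diffusion approach to localized transport through disordered waveguides*, arXiv:1505.02133.
9. H. K. Ng and B.-G. Englert, *One-dimensional transport revisited: A simple and exact solution for phase disorder*, arXiv:1212.1951, and the earlier work of Perel' and Polyakov and of Berry and Klein cited there.
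10. V. N. Tutubalin, Theory Probab. Appl. **10**, 15 (1965); É. Le Page, Lecture Notes in Math. **928**, 258 (1982).
11. P. Bougerol, Ann. Sci. École Norm. Sup. **14**, 403 (1981).
12. J. Vanneste, Phys. Rev. E **81**, 036701 (2010); A. Comtet, C. Texier and Y. Tourigny, arXiv:1911.00117.
13. R. R. Bahadur and R. Ranga Rao, Ann. Math. Statist. **31**, 1015 (1960).
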